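\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{{\cal M}}
\newcommand{\intt}{\mathrm{int}\,}
\newcommand{\midset}{\;|\;}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}

\newcounter{enumctr}
\newenvironment{enum}{\begin{list}{(\roman{enumctr})}{\usecounter{enumctr}}}{\end{list}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Extremal sequences of almost exponential complexity\\
for positive linear inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For linear inclusions generated by finitely many positive matrices it is
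  shown that no subexponential function bounds the complexity of optimal
  switching. Given any such function $g$, there are nine positive
  $36\times36$ matrices for which every switching sequence attaining the joint
  spectral radius has at least $g(n)$ distinct subwords of length $n$, for all
  large $n$. The same holds for a pair of nonnegative matrices of fixed size
  and, for infinitely many $n$, for three positive $6\times6$ matrices. The
  best lower bounds known to us were polynomial, in a dimension growing
  exponentially with the degree.
\end{abstract}

\section{Introduction}

This paper is concerned with the switching sequences along which a positive
linear inclusion achieves its maximal growth rate, the joint spectral radius.
Such sequences are called extremal. We ask how complicated the \emph{simplest}
extremal sequence can be, where complexity is measured by the number of
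distinct subwords of length $n$. It is shown that this number can be forced to
exceed any prescribed subexponential function, for instance $e^{n/\log n}$.
The number of matrices and their size do not depend on the function, and all
entries may be taken strictly positive.

The joint spectral radius determines the stability of a linear inclusion, and
extremal norms are the principal tool for its analysis, see
\cite{Bara88,Wirt02,Jungers}. For inclusions which preserve a cone, Mason and
Wirth \cite{MW14} obtained monotone extremal norms under an irreducibility
condition and deduced Lipschitz continuity of the growth rate. For the H\"older
regularity of general inclusions we refer to \cite{EW23,CS26}. An extremal norm
guarantees that extremal sequences exist, but it gives no description of them.

The finiteness conjecture of Lagarias and Wang \cite{LW95} proposed such a
description: some extremal sequence should be periodic, and so have bounded
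complexity. It was disproved by Bousch and Mairesse \cite{BM02}, and further
counterexamples appear in \cite{BTV03,Koz07,HMST11,JP18}. The continuous-time
analogue was settled recently in \cite{Mor25,BM26}. In all the discrete-time
counterexamples just cited the optimal switching is Sturmian. It has $n+1$
subwords of length $n$, the least number possible for an aperiodic sequence.
This leaves room for a weak form of the conjecture, in which periodicity is
replaced by low complexity.

The closest earlier work is due to Hare, Morris and Sidorov \cite{HMS13}. For
each $k\geq1$ they construct a pair of matrices of size $2^k(2^{k+1}-1)$ for
which every extremal sequence has at least $2^{-k^2}n^k$ subwords of length
$n$. Their result is compatible with the possibility that every finite set of
matrices has an extremal sequence of polynomial complexity, with a degree
depending on the dimension. There are also results pointing towards
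simplicity. Bochi and Rams \cite{BR16} prove that optimal switching has zero
entropy for a large class of $2\times2$ matrices, and Morris \cite{Mor10} shows
that periodic products approximate the joint spectral radius of a finite set
faster than any power of their length. Theorem~\ref{t:main} below rules out the
polynomial form of the finiteness conjecture, and every other subexponential
form, already for positive $6\times6$ matrices.

Our examples are Kronecker products of two inclusions. The first is a
$2\times2$ system of the type studied in \cite{BM02,Koz07}, and it forces a
Sturmian word. The second is a $3\times3$ system driven by this word. It offers
a choice between two matrices which differ by a matrix of rank one, and the best
choice is the sign of one coordinate of the state. The state is strongly
contracted. However, if the driving word is periodic for a long time and the
periodic state lies on the switching line, then the sign depends only on the
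\emph{direction} from which this state is approached. Directions evolve by an
expanding map with a fold, which can produce any list of signs. The main step is
to show that two real parameters suffice to arrange this situation at infinitely
many scales.

Several ingredients are borrowed. Kronecker products of Sturmian examples were
used in \cite{HMS13}. The pointwise choice of the best matrix is familiar from
systems with independent row uncertainty, \cite{BN09}. That a piecewise affine
contraction can be chaotic through its action on directions was observed by
Kruglikov and Rypdal \cite{KR06}. The exchange argument leading to Sturmian
words is in the spirit of \cite{Bou00,BR16}.

In Section~\ref{sec:prelims} we collect the facts on cones and words that are
needed. Section~\ref{sec:incl} defines extremal sequences and describes two
operations on inclusions. The driven contraction is analysed in
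Section~\ref{sec:contr}, and Section~\ref{sec:real} realises it as the optimal
feedback of a positive inclusion. The complexity bounds are derived in
Section~\ref{sec:main}.

\subsection{Preliminaries}
\label{sec:prelims}

We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, so
that $\|A\otimes B\|=\|A\|\,\|B\|$. A matrix is positive if all its entries are
positive. Let $K\subset\R^d$ be a simplicial cone, that is, the conical hull of
a basis, and write $\xi\leq_K\xi'$ if $\xi'-\xi\in K$. A matrix which maps
$K\setminus\{0\}$ into $\intt K$ is positive in that basis. For fixed
$\xi\in\intt K$ there is a constant $c$ such that
\begin{equation}
  \label{eq:cone}
  LK\subset K\ \Rightarrow\ \|L\|\leq c\,\|L\xi\|\,,\qquad
  0\leq_K\eta\leq_K\eta'\ \Rightarrow\ \|\eta\|\leq c\,\|\eta'\|\,.
\end{equation}

The length of a word $v$ is $|v|$. A \emph{factor} of a word or sequence is a
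block of consecutive letters. The \emph{complexity} $p(\sigma,n)$ of a sequence
$\sigma$ is the number of its distinct factors of length $n$. If maps or
matrices $F_e$ are indexed by letters and $v=e_1\ldots e_k$, then
$F_v:=F_{e_k}\cdots F_{e_1}$.

A set of words over $\{\la,\lb\}$ is \emph{balanced} if the numbers of $\lb$'s
in any two of its words of equal length differ by at most one. A word or
sequence is balanced if its set of factors is. The following facts can be found
in \cite[Chapter~2]{Loth02}.
\begin{enum}
  \item[(W1)] A set of words which is closed under taking factors is balanced if
    and only if there is no word $v$ such that it contains both $\la v\la$ and
    $\lb v\lb$.
  \item[(W2)] In a balanced sequence the letter $\lb$ has a frequency, called
    the \emph{slope}. Balanced sequences of irrational slope are called
    \emph{Sturmian}. Two Sturmian sequences of the same slope have the same
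    factors.
  \item[(W3)] The substitutions $G:\la\mapsto\la,\ \lb\mapsto\lb\la$ and
    $H:\la\mapsto\lb\la,\ \lb\mapsto\lb$ map Sturmian sequences to Sturmian
    sequences. In particular, the image of a letter under any composition of
    them is balanced.
\end{enum}

\section{Linear Inclusions and Extremal Sequences}
\label{sec:incl}

Let $\M=\{A_i\midset i\in{\cal I}\}$ be a finite family in $\R^{d\times d}$.
The solutions of the inclusion $x(n+1)\in\{A_ix(n)\midset i\in{\cal I}\}$ are
described by switching sequences $\sigma=\sigma_1\sigma_2\ldots$ over ${\cal
I}$. The joint spectral radius is
\[
  \rho(\M):=\lim_{n\to\infty}\max_{|v|=n}\|A_v\|^{1/n}\,.
\]

\begin{definition}
  A switching sequence $\sigma$ is called extremal for $\M$ if
  \[
    \limsup_{n\to\infty}\|A_{\sigma_n}\cdots A_{\sigma_1}\|^{1/n}=\rho(\M)\,.
  \]
\end{definition}

This is the weakest of the usual notions of extremality, so lower bounds for it
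apply to the others. It is not affected by a common change of basis. If the
matrices are nonnegative and their sum is irreducible, as in all our examples,
then by \cite{MW14} there is a norm in which all $A_i$ have operator norm at
most $\rho(\M)$. In this norm there are words $v$ of every length for which
$A_v$ has norm $\rho(\M)^{|v|}$, and the same then holds for their prefixes. By
compactness, extremal sequences exist.

\begin{lemma}
  \label{l:kron}
  Let $\M=\{A_i\}$ and $\M'=\{A'_j\}$ have positive joint spectral radii. If
  $(\sigma,\sigma')$ is extremal for the family of all $A_i\otimes A_j'$, then
  $\sigma$ is extremal for $\M$ and $\sigma'$ is extremal for $\M'$.
\end{lemma}

\begin{proof}
  The norms of products multiply, so the new family has joint spectral radius
  $\rho(\M)\rho(\M')$. Neither component can grow faster than its own joint
  spectral radius, so both have to attain it.
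\end{proof}

The next lemma is a variant of a standard reduction, compare \cite{JB08,HMS13}.

\begin{lemma}
  \label{l:pair}
  Let $\M=\{A_1,\ldots,A_m\}$ consist of positive $d\times d$ matrices. There
  are nonnegative $md\times md$ matrices $R_0,R_1$ with irreducible sum and the
  following property. For every extremal sequence $\sigma$ of $\{R_0,R_1\}$
  there is an extremal sequence $\sigma'$ of $\M$ such that
  $p(\sigma,n)\geq p(\sigma',\lfloor n/m\rfloor)$ for all $n\geq m$.
\end{lemma}

\begin{proof}
  Scale $\M$ so that $\rho(\M)=1$, and split $\R^{md}$ into $m$ blocks of size
  $d$. Let $R_0$ map block $j$ identically to block $j+1$ for $j<m$ and
  annihilate block $m$. Let $R_1$ map block $j$ to the first block by $A_j$.
  Then $R_0+R_1$ is irreducible and $R_0^m=0$. On the first block the code word
  $0^{j-1}1$ acts as $A_j$.

  A word of length $N\geq m$ with nonzero product consists of a prefix $0^k1$
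  with $k<m$, then between $N/m-2$ and $N$ code words, and then fewer than $m$
  zeros. The norm of its product is at most a constant times the norm of the
  encoded product of the $A_j$. Conversely, a concatenation of code words has a
  product of at least the encoded norm. Hence $\rho(\{R_0,R_1\})=1$, and after
  its first $1$ an extremal sequence $\sigma$ encodes an extremal sequence
  $\sigma'$ of $\M$. A factor of $\sigma'$ of length $\lfloor n/m\rfloor$ is
  encoded by a prefix of a factor of $\sigma$ of length $n$, and it can be
  recovered from that factor.
\end{proof}

\section{A Driven Contraction}
\label{sec:contr}

For the rest of the paper we fix
\[
  \beta=10^{-3}\,,\quad\gamma=10^{-4}\,,\quad\varepsilon=10^{-8}\,,\quad
  \lambda=3\beta\,.
\]
States $z=(u,w)$ and parameters $t=(t_1,t_2)$ range over
\[
  Q:=[-2,2]\times[-5,5]\,,\qquad\Theta:=[-1,1]\times[-3,3]\,.
\]
We use the maximum norm $|\cdot|$ on $\R^2$, so $Q$ has diameter $10$. The
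second coordinate of $z$ is also written $w(z)$. Define
\begin{equation}
  \label{eq:F}
  F_\la(z):=\frac{\big(\gamma u,\ \beta(u+|w|)+t_1\big)}{1+\varepsilon|w|}\,,
  \qquad
  F_\lb(z):=\frac{\big(\gamma u-1,\ \beta(u+w)+t_1+t_2\big)}{1+\varepsilon w}\,.
\end{equation}
Both maps send $Q$ into $Q$. Their dependence on $t$ is suppressed in the
notation.

To treat both letters $e$ at once, put $\hat w=|w|$ if $e=\la$ and $\hat w=w$
if $e=\lb$. For $z,z^*\in Q$ let
\[
  (\delta_u,\delta_w)=z-z^*\,,\quad\hat\delta=\hat w-\hat w^*\,,\quad
  (u^+,w^+)=F_e(z^*)\,.
\]
Bringing the difference to the denominator of $F_e(z)$ gives
\begin{equation}
  \label{eq:diff}
  F_e(z)-F_e(z^*)=\frac{\big(\gamma\delta_u-\varepsilon u^+\hat\delta,\
  \beta\delta_u+(\beta-\varepsilon w^+)\hat\delta\big)}{1+\varepsilon\hat w}\,.
\end{equation}
As $|\hat\delta|\leq|\delta_w|$, both maps are $\lambda$-contractions of $Q$.
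Thus for every nonempty word $C$ the map $F_C$ has a unique fixed point $z_C\in
Q$, which depends continuously on $t$.

\begin{lemma}
  \label{l:mono}
  Let $v$ be a prefix of a nonempty word $C$. If $t_1$ increases by $h>0$, then
  $w(F_vz_C)$ increases by at least $h/2$.
\end{lemma}

\begin{proof}
  For fixed $z$ the point $F_e(z)$ moves by $(0,h/(1+\varepsilon\hat w))$. The
  largest distance $d$ between corresponding points of the two periodic orbits
  therefore satisfies $d\leq\lambda d+h/(1-5\varepsilon)$, so $d\leq2h$. Each
  point of a periodic orbit is the image of the preceding one. Hence its second
  coordinate increases by at least $h/(1+5\varepsilon)-2\lambda h\geq h/2$.
\end{proof}

We now turn to the evolution of directions.

\begin{definition}
  Let $I$ be a compact interval and $\delta=(\delta_u,\delta_w):I\to\R^2$ be
  continuous with $\delta_u<0$. Put $r:=\delta_w/|\delta_u|$. We call $\delta$
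  wide if $|r|<3$ on $I$ and $r$ takes both a value below $-2$ and a value
  above $2$. We call $\delta$ normal if $r(I)=[-5/2,5/2]$.
\end{definition}

A normal family is wide, and a sufficiently small uniform perturbation of a wide
family is wide.

\begin{lemma}
  \label{l:cover}
  Let $t\in\Theta$ and $z,z^*\in Q$ depend continuously on $\theta\in I$, and
  let $\delta=z-z^*$ be wide. Let $e$ be a letter, and assume one of the
  following.
  \begin{enum}
    \item $e=\lb$, or $e=\la$ and $|w(z^*)|>|\delta|$ on $I$.
    \item $e=\la$ and $|w(z^*)|\leq\lambda|\delta|$ on $I$.
  \end{enum}
  Then there is a compact subinterval on which $\delta':=F_e(z)-F_e(z^*)$ is
  normal and $|\delta_u'|\leq2\gamma|\delta_u|$. In case (ii), for either sign
  $s\in\{+1,-1\}$, the subinterval may be chosen such that on it
  \begin{equation}
    \label{eq:sign}
    s\,w(z)\geq|\delta_u|/3\,.
  \end{equation}
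\end{lemma}

\begin{proof}
  Put $\eta:=\hat\delta/|\delta_u|$, so that $|\eta|\leq|r|<3$. By
  \eqref{eq:diff} we have $\delta'_u<0$, $|\delta_u'|\leq2\gamma|\delta_u|$ and
  \[
    r':=\frac{\delta'_w}{|\delta'_u|}
    =\frac{\beta(\eta-1)-\varepsilon w^+\eta}{\gamma+\varepsilon u^+\eta}\,.
  \]
  Here $|\varepsilon w^+\eta|\leq15\varepsilon$ and $|\varepsilon
  u^+\eta|\leq6\varepsilon$. It follows that
  \begin{equation}
    \label{eq:exp}
    \eta\leq\tfrac12\ \Rightarrow\ r'<-4\,,\qquad
    \eta\geq\tfrac32\ \Rightarrow\ r'>4\,.
  \end{equation}
  So every interval on which $\eta$ takes both a value $\leq1/2$ and a value
  $\geq3/2$ contains a compact interval which $r'$ maps onto $[-5/2,5/2]$.

  (i) If $e=\lb$, then $\eta=r$. If $e=\la$, then $w(z)$ and $w(z^*)$ have the
  same nonzero sign, which is constant on $I$. Thus $\eta=r$ on $I$ or
  $\eta=-r$ on $I$. In each case the claim follows, because $\delta$ is wide.

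  (ii) Now $|w(z^*)|\leq3\lambda|\delta_u|\leq|\delta_u|/100$, and hence
  $\big|\eta-|r|\big|\leq1/50$. Pass first to a subinterval which $sr$ maps onto
  $[0,2]$. On it $\eta$ takes a value $\leq1/50$ and a value $\geq2-1/50$, so it
  contains an interval on which $\delta'$ is normal. There $\eta>1/2$ by
  \eqref{eq:exp}. Consequently $sr>12/25$ and $s\,w(z)\geq
  s\delta_w-|w(z^*)|\geq|\delta_u|/3$.
\end{proof}

The driving words are built from integers $J_n\geq2$ by
\begin{equation}
  \label{eq:words}
  B_0=\lb\,,\quad C_0=\la\,,\qquad
  B_{n+1}=B_nC_n^{J_n-1}\,,\quad C_{n+1}=B_nC_n^{J_n}\,.
\end{equation}
We write $C_n=P_n\la$ and $q_n:=|C_n|$. Then $P_0$ is empty and
$P_{n+1}=B_{n+1}P_n$. A \emph{site} of a word $C$ is a word $v$ such that
$v\la$ is a prefix of $C$. In particular, $P_n$ is the last site of $C_n$.

\begin{lemma}
  \label{l:sturm}
  For every choice of the $J_n$ the words $B_n$ converge to a Sturmian
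  sequence.
\end{lemma}

\begin{proof}
  Each $B_n$ is a proper prefix of $B_{n+1}$. The substitution
  $\la\mapsto\lb\la^J$, $\lb\mapsto\lb\la^{J-1}$ equals $G^{J-1}\circ H$, so all
  $B_n$ are balanced by (W3), and so is the limit. The vectors of letter counts
  of $B_n$ and $C_n$ have determinant $\pm1$. The limit is a concatenation of
  copies of $B_{n+1}$ and $C_{n+1}$, each of which contains both $B_n$ and
  $C_n$. Its slope therefore lies strictly between the frequencies of $\lb$ in
  $B_n$ and in $C_n$. A rational number in this interval has denominator at
  least $|B_n|+|C_n|$. As $n$ is arbitrary, the slope is irrational.
\end{proof}

The following definition describes the situation that is reproduced from one
scale to the next.

\begin{definition}
  \label{d:adm}
  Let $I\subset[-3,3]$ be a compact interval and $\tau:I\to(-1,1)$ be
  continuous. The arc $\Gamma=\{(\tau(\theta),\theta)\midset\theta\in I\}$ is
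  called admissible at level $n$ if along $\Gamma$
  \begin{enum}
    \item[(A1)] $w(F_{P_n}z_{C_n})=0$,
    \item[(A2)] $\delta:=F_{B_n}z_{C_n}-z_{C_n}$ is wide,
    \item[(A3)] $|w(F_vz_{C_n})|>|\delta|$ for every site $v\neq P_n$ of $C_n$.
  \end{enum}
\end{definition}

The arc $\Gamma_0=\{0\}\times[-5/2,5/2]$ is admissible at level $0$. Indeed,
along it $z_\la=(0,0)$ and $\delta=(-1,t_2)$, and (A3) is void.

\begin{proposition}
  \label{p:step}
  Let $\Gamma$ be admissible at level $n$ and let $U$ be a neighbourhood of
  $\Gamma$. For every sufficiently large $J=J_n$ and all signs
  $s_0,\ldots,s_{J-2}\in\{+1,-1\}$ there is an arc $\Gamma'\subset U$ which is
  admissible at level $n+1$ and along which
  \begin{equation}
    \label{eq:pattern}
    s_j\,w(F_{v_j}z_{C_{n+1}})>0\,,\qquad v_j:=B_nC_n^jP_n\,,\quad
    j=0,\ldots,J-2\,.
  \end{equation}
\end{proposition}

\begin{proof}
  We write $B,C,P$ for the words of level $n$ and $B',C',P'$ for those of level
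  $n+1$. None of the lower bounds imposed on $J$ will depend on the signs.

  \emph{The new arc.} Since $P'$ ends with $C^{J-1}P$, we have
  \[
    |w(F_{P'}z_{C'})-w(F_Pz_C)|\leq10\lambda^{J-1}\quad\text{on }\Theta\,.
  \]
  Let $J$ be large. By (A1) and Lemma~\ref{l:mono}, for each $\theta\in I$ there
  is a unique $\tau'(\theta)\in(-1,1)$ such that $w(F_{P'}z_{C'})=0$ at
  $t=(\tau'(\theta),\theta)$. The function $\tau'$ is continuous and
  $|\tau'-\tau|\leq20\lambda^{J-1}$, so these parameters lie in $U$. From now on
  everything is evaluated at $t=(\tau'(\theta),\theta)$. Put
  \[
    z^*:=z_C\,,\quad y^*:=F_Pz^*\,,\qquad
    z_j:=F_{BC^j}z_{C'}\,,\quad y_j:=F_Pz_j\,,\quad j=0,\ldots,J\,.
  \]
  Then $z_J=z_{C'}$ and $|z_{C'}-z^*|\leq10\lambda^J$. As $J\to\infty$, the
  functions $z_0-z^*$ and $F_vz^*$ thus converge uniformly on $I$ to those
  appearing in (A2) and (A3). Hence there is $m>0$ such that for all large $J$
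  the family $z_0-z^*$ is wide and
  \begin{equation}
    \label{eq:margin}
    |w(F_vz^*)|\geq|z_0-z^*|+m\quad\text{for all sites }v\neq P\text{ of }C\,.
  \end{equation}
  Moreover $w(y_{J-1})=0$ by the choice of $\tau'$, so that
  \begin{equation}
    \label{eq:neartie}
    |w(y^*)|\leq|y_{J-1}-y^*|\leq\lambda|y_j-y^*|\,,\quad j=0,\ldots,J-2\,.
  \end{equation}

  \emph{The signs.} Follow the orbits of $z_0$ and $z^*$ through the word
  $C^{J-1}$, one letter at a time. Their distance never exceeds $|z_0-z^*|$. By
  \eqref{eq:margin}, case (i) of Lemma~\ref{l:cover} applies to every letter
  that is not the last one of a copy of $C$. Before the last letter of copy $j$,
  counted from $0$, the two states are $y_j$ and $y^*$. By \eqref{eq:neartie}
  case (ii) applies there, and we use it with $s=s_j$. The nested subintervals
  obtained in this way end with an interval $I'$ on which $z_{J-1}-z^*$ is
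  normal.

  Let $d$ be the modulus of the first coordinate of $z_{J-1}-z^*$. The modulus
  of the first coordinate of the difference is multiplied by at most $2\gamma$
  at each letter. So \eqref{eq:sign} gives
  \begin{equation}
    \label{eq:newmargin}
    s_j\,w(y_j)\geq\frac{d}{6\gamma}\quad\text{on }I'\,,\quad j=0,\ldots,J-2\,.
  \end{equation}
  As $y_j=F_{v_j}z_{C'}$, this proves \eqref{eq:pattern} for
  $\Gamma':=\{(\tau'(\theta),\theta)\midset\theta\in I'\}$.

  \emph{Admissibility.} Condition (A1) holds by the definition of $\tau'$. The
  family in (A2) is now $\delta'=z_{J-1}-z_J$. It differs from the normal family
  $z_{J-1}-z^*$ by at most
  \[
    |z_J-z^*|\leq\lambda|z_{J-1}-z^*|\leq\tfrac52\lambda d\leq d/100\,.
  \]
  Therefore $\delta'$ is wide and $|\delta'|\leq3d$. Together with
  \eqref{eq:newmargin} this yields (A3) at the sites $v_0,\ldots,v_{J-2}$.

  Any other site of $C'$, apart from $P'$, is a site $v$ of $B$ or has the form
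  $BC^jv$ with a site $v\neq P$ of $C$. In the first case $n\geq1$ and $B$ is a
  prefix of $P$, so again $v$ is a site of $C$ different from $P$. The state at
  the site in question is within $10\lambda^J$ of $F_vz^*$ in the first case,
  and within $|z_0-z^*|$ in the second. By \eqref{eq:margin} its second
  coordinate has modulus at least $m-10\lambda^J$. On the other hand
  $|\delta'|=|F_{C^{J-1}}z_0-F_{C^{J-1}}z_1|\leq10\lambda^{J-1}$. So (A3) holds
  if $J$ is large.
\end{proof}

To pass to the limit we use the following terminology. A word $W$ over
$\{\la,\lb\}$ is \emph{$(q,k)$-rich} for the parameter $t$ if there are sites
$v_0,\ldots,v_l$ of $W$, signs $s_0,\ldots,s_l$ and $m>0$ such that
\begin{enum}
  \item $|v_{j+1}|=|v_j|+q$ for $j<l$,
  \item $s_j\,w(F_vz)\geq m$ for $v=v_j$, all $j$ and all $z\in Q$,
  \item every word of $k$ signs is a factor of $s_0\ldots s_l$.
\end{enum}

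\begin{proposition}
  \label{p:limit}
  The integers $J_0,J_1,\ldots$ can be chosen in stages such that the following
  holds. At stage $n$, when $q_n$ is known, an arbitrary $k_n\geq1$ may be
  prescribed. There is then a single $t\in\Theta$ for which the Sturmian
  sequence of Lemma~\ref{l:sturm} has a $(q_n,k_n)$-rich factor for every $n$.
\end{proposition}

\begin{proof}
  We construct admissible arcs $\Gamma_n$, compact sets $U_n\subset\Theta$ and
  integers $N_n$, starting from $\Gamma_0$. Suppose that $\Gamma_n$ lies in the
  interior of $U_0,\ldots,U_{n-1}$. Apply Proposition~\ref{p:step} with $U$ the
  intersection of these interiors, with $J_n>k_n2^{k_n}$ and, if $n\geq1$, with
  $J_n\geq N_{n-1}+2$. As signs we take a list that contains all words of $k_n$
  signs. This gives $\Gamma_{n+1}\subset U$.

  The inequalities \eqref{eq:pattern} are strict, $\Gamma_{n+1}$ is compact and
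  the maps are uniform contractions. So there are a compact neighbourhood $U_n$
  of $\Gamma_{n+1}$ in $\Theta$, an integer $N_n$ and $m>0$ such that
  \[
    s_j\,w\big(F_{v_j}F_{C_{n+1}}^{N_n}z\big)\geq m\quad\text{for all }j,\
    z\in Q,\ t\in U_n\,.
  \]
  Hence $C_{n+1}^{N_n+1}$ is $(q_n,k_n)$-rich for all $t\in U_n$. Since
  $J_{n+1}\geq N_n+2$, this word is a factor of $B_{n+2}$. Finally,
  $\Gamma_{n+1}\subset U_0\cap\ldots\cap U_n$ for every $n$, so the compact sets
  $U_n$ have a common point $t$.
\end{proof}

\section{Realisation by Positive Matrices}
\label{sec:real}

For $t\in\Theta$ define
\[
  M_\pm:=\begin{bmatrix}1&0&\pm\varepsilon\\0&\gamma&0\\
  t_1&\beta&\pm\beta\end{bmatrix},\quad
  M_\lb:=\begin{bmatrix}1&0&\varepsilon\\-1&\gamma&0\\
  t_1+t_2&\beta&\beta\end{bmatrix},\quad
  T_\la:=\begin{bmatrix}1&1\\0&\frac14\end{bmatrix},\quad
  T_\lb:=\begin{bmatrix}1&0\\1&\frac14\end{bmatrix}.
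\]
With a further parameter $\mu\in\R$, let $\M(t,\mu)$ consist of the three
$6\times6$ matrices
\begin{equation}
  \label{eq:family}
  A_+:=T_\la\otimes M_+\,,\quad A_-:=T_\la\otimes M_-\,,\quad
  A_\lb:=e^\mu\,T_\lb\otimes M_\lb\,.
\end{equation}
We identify the letters $\pm$ with the numbers $\pm1$. The \emph{driving word}
of a word over $\{+,-,\lb\}$ is obtained by replacing both $+$ and $-$ by
$\la$.

Write $\xi(z):=(1,u,w)^\top$ and $h:=(\varepsilon,0,\beta)^\top$. Comparing with
\eqref{eq:F} we find, for $s=\pm1$,
\begin{equation}
  \label{eq:lift}
  M_\lb\,\xi(z)=(1+\varepsilon w)\,\xi(F_\lb z)\,,\qquad
  M_s\,\xi(z)=(1+\varepsilon|w|)\,\xi(F_\la z)-(|w|-sw)\,h\,.
\end{equation}
The matrices $T_\la,T_\lb$ act on the lines spanned by vectors $(1,x)^\top$
through
\[
  f_\la(x)=\frac{x}{4(1+x)}\,,\qquad f_\lb(x)=1+\frac x4\,.
\]
These maps send $[0,4/3]$ onto $[0,1/7]$ and $[1,4/3]$, respectively. On
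$[0,4/3]$ their derivatives lie in $[1/22,1/4]$.

\begin{lemma}
  \label{l:pos}
  There is a simplicial cone $K\subset\R^3$ such that $M_+,M_-,M_\lb$ map
  $K\setminus\{0\}$ into $\intt K$, and $\intt K$ contains $h$ and $\xi(Q)$. In
  a suitable basis the matrices \eqref{eq:family} are positive.
\end{lemma}

\begin{proof}
  Let $K_R:=\{\xi\in\R^3\midset|\xi_2|,|\xi_3|\leq R\xi_1\}$, and put
  $R=5\cdot10^7$ and $R'=3\cdot10^5$. Let $\xi\in K_R$ with $\xi_1=1$. Its image
  under any of the three matrices has first coordinate at least $1-\varepsilon
  R=1/2$. The other two coordinates have modulus at most $4+2\beta R\leq R'/2$.
  So the image lies in $K_{R'}\setminus\{0\}$. The cone $K_{R'}$ also contains
  $h$ and $\xi(Q)$. Now take for $K$ the cone over a triangle which lies in
  $[-R,R]^2$ and contains $[-R',R']^2$ in its interior.

  Similarly, $T_\la$ and $T_\lb$ map the nonzero vectors of the cone over
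  $[-1/2,2]$ into its interior. Both factors in \eqref{eq:family} are thus
  positive in suitable bases, and so are their Kronecker products.
\end{proof}

A \emph{past} is a left-infinite sequence $\omega$ over $\{\la,\lb\}$. By
contraction there are unique continuous functions $x(\omega)\in[0,4/3]$ and
$z(\omega)\in Q$ such that $x(\omega e)=f_e(x(\omega))$ and $z(\omega
e)=F_e(z(\omega))$ for each letter $e$. With $w(\omega):=w(z(\omega))$ we set
\[
  \varphi(\omega,\la):=\log(1+x(\omega))+\log(1+\varepsilon|w(\omega)|)\,,\qquad
  \varphi(\omega,\lb):=\mu+\log(1+\varepsilon w(\omega))\,,
\]
and
\[
  S(\omega,e_1\ldots e_N):=\sum_{k=1}^N\varphi(\omega e_1\ldots e_{k-1},e_k)\,.
\]
Below, $c$ denotes constants which do not depend on the words involved. If
$\omega$ and $\omega'$ share their last $k\geq0$ letters, then
\begin{equation}
  \label{eq:dist}
  |S(\omega,v)-S(\omega',v)|\leq c\,4^{-k}\quad\text{for all words }v\,.
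\end{equation}

\begin{lemma}
  \label{l:norm}
  Fix a past $\omega_0$. There is $\kappa>0$ with the following property. Let
  $\sigma_1\ldots\sigma_N$ have driving word $e_1\ldots e_N$. Put
  $w_k:=w(\omega_0e_1\ldots e_{k-1})$, and let $\ell_k:=|w_k|-\sigma_kw_k$ if
  $\sigma_k=\pm$ and $\ell_k:=0$ otherwise. Then
  \begin{equation}
    \label{eq:upper}
    \log\|A_{\sigma_N}\cdots A_{\sigma_1}\|\leq
    S(\omega_0,e_1\ldots e_N)-\kappa\sum_{k=1}^N\ell_k+c\,.
  \end{equation}
  If all $\ell_k$ vanish, then the left hand side is at least
  $S(\omega_0,e_1\ldots e_N)-c$.
\end{lemma}

\begin{proof}
  Since $h\in\intt K$, there is $\kappa>0$ such that
  $\kappa(1+\varepsilon|w|)\xi(F_\la z)\leq_Kh$ for all $z\in Q$. By
  \eqref{eq:lift},
  \[
    0\leq_KM_s\,\xi(z)\leq_K
    e^{-\kappa(|w|-sw)}(1+\varepsilon|w|)\,\xi(F_\la z)\,,
  \]
  with equality on the right if $sw=|w|$. All the $M$'s preserve the order, so
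  these relations and the first identity in \eqref{eq:lift} can be iterated from
  $z(\omega_0)$. In the other factor we have
  \[
    T_\la(1,x)^\top=(1+x)(1,f_\la(x))^\top\,,\qquad
    T_\lb(1,x)^\top=(1,f_\lb(x))^\top\,,
  \]
  which we iterate from $x(\omega_0)$. Both claims now follow from
  \eqref{eq:cone}, applied to each factor, and the multiplicativity of the norm.
\end{proof}

We regard $\varphi$ as a continuous function on $\{\la,\lb\}^\Z$, a two-sided
sequence being a past followed by a future. Let $\Lambda$ be the maximum of
$\int\varphi\,d\nu$ over all shift-invariant probability measures $\nu$. A
measure attaining it is called \emph{maximising}.

\begin{proposition}
  \label{p:clock}
  Let $t\in\Theta$.
  \begin{enum}
    \item For every $\mu$ we have $\log\rho(\M(t,\mu))=\Lambda$, and
      $S(\omega,v)\leq|v|\Lambda+c$ for all $\omega$ and $v$.
    \item For every irrational $\alpha\in(0,1)$ there is $\mu\in\R$ such that
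      every maximising measure gives positive mass to every factor of the
      Sturmian sequences of slope $\alpha$.
  \end{enum}
\end{proposition}

\begin{proof}
  (i) Comparing $\omega$ with the periodic past $\ldots vv$ and using
  \eqref{eq:dist} gives $S(\omega,v)\leq|v|\Lambda+c$. Hence
  \[
    V(\omega):=\sup_v\big(S(\omega,v)-|v|\Lambda\big)
  \]
  is finite, where $v$ runs over all words including the empty one. By
  \eqref{eq:dist}, $|V(\omega)-V(\omega')|\leq c\,4^{-k}$ if the two pasts share
  their last $k$ letters. By construction
  \begin{equation}
      \label{eq:sub}
      S(\omega,v)\leq|v|\Lambda+V(\omega)-V(\omega v)\,.
  \end{equation}
  Integrating \eqref{eq:sub} shows that equality holds along every sequence in
  the support of a maximising measure. In particular, there are words $v$ of
  every length with $S(\omega_0,v)\geq|v|\Lambda-c$. For any driving word the
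  signs can be chosen so that all $\ell_k$ vanish. So Lemma~\ref{l:norm} gives
  $\log\rho=\Lambda$.

  (ii) Fix $\mu$. We first show that the factors occurring in the supports of
  the maximising measures form a balanced set. Otherwise, by (W1), these
  supports contain sequences with pasts $\omega,\omega'$ ending in $\la v$ and
  $\lb v$, and with futures beginning with $\la$ and $\lb$, respectively. Let
  $k=|v|$, let $\eta,\eta'$ be the first $N\geq1$ letters of these futures, and
  put
  \[
    \Delta:=S(\omega,\eta)+S(\omega',\eta')-S(\omega',\eta)-S(\omega,\eta')\,.
  \]
  We have equality in \eqref{eq:sub} for the first two terms, so
  \begin{equation}
    \label{eq:Dlow}
    \Delta\geq V(\omega'\eta)-V(\omega\eta)+V(\omega\eta')-V(\omega'\eta')
    \geq-2c\,4^{-N}\,.
  \end{equation}

  We now bound $\Delta$ from above. The terms involving $\mu$ cancel. Put
  $x=x(\omega)$ and $x'=x(\omega')$. The properties of $f_\la,f_\lb$ give
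  $x'-x\geq\frac67\,22^{-k}$. The terms $\log(1+x(\cdot))$ in $S(\omega,\eta)$
  add up to the logarithm of the first coordinate of $T_\eta(1,x)^\top$, and
  likewise in the other three sums. Let the first rows of $T_\eta$ and
  $T_{\eta'}$ be proportional to $(1,y)$ and $(1,y')$. Multiplication on the
  right by $T_\la$ acts on such rows by $f_\lb$, and multiplication by $T_\lb$
  acts by $f_\la$. Therefore $y\in[1,4/3]$ and $y'\in[0,1/7]$. The contribution
  of these terms to $\Delta$ is
  \[
    \log\frac{(1+yx)(1+y'x')}{(1+yx')(1+y'x)}
    =\log\Big(1-\frac{(y-y')(x'-x)}{(1+yx')(1+y'x)}\Big)
    \leq-\frac{22^{-k}}{12}\,,
  \]
  because the denominator is less than $8$. The remaining terms of $\varphi$ are
  $2\varepsilon$-Lipschitz functions of $z$, and
  $|z(\omega)-z(\omega')|\leq10\lambda^k$. Their contribution has modulus at
  most
  \[
    2\sum_{i\geq0}20\,\varepsilon\lambda^{k+i}\leq41\,\varepsilon\lambda^k
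    \leq\frac{22^{-k}}{24}\,.
  \]
  Thus $\Delta\leq-22^{-k}/24$ for all $N$, which contradicts \eqref{eq:Dlow}.

  It follows that all sequences in the supports of maximising measures are
  balanced and have the same slope $\alpha(\mu)$. This slope equals the mass
  which any maximising measure gives to the letter $\lb$. If $\mu_i\to\mu$, then
  weak$^*$ limits of maximising measures for $\mu_i$ are maximising for $\mu$.
  So $\alpha(\cdot)$ is continuous. It tends to $0$ as $\mu\to-\infty$ and to
  $1$ as $\mu\to+\infty$, because the other terms of $\varphi$ are bounded.
  Hence it takes the value $\alpha$, and the claim follows from (W2).
\end{proof}

\section{Complexity of Extremal Sequences}
\label{sec:main}

The two constructions are linked by the following statement.

\begin{proposition}
  \label{p:link}
  Let $t\in\Theta$, let $\alpha\in(0,1)$ be irrational and let $\mu$ be as in
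  Proposition~\ref{p:clock}\,(ii). If the Sturmian sequences of slope $\alpha$
  have a factor which is $(q,k)$-rich for $t$, then every extremal sequence
  $\sigma$ of $\M(t,\mu)$ satisfies
  \begin{equation}
    \label{eq:count}
    p(\sigma,n)\geq2^{\lfloor n/q\rfloor}\,,\qquad1\leq n\leq kq\,.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $W$ be the rich factor, with sites $v_j$, signs $s_j$ and constant $m$.
  Let $e_1e_2\ldots$ be the driving word of $\sigma$. By extremality,
  \eqref{eq:upper} and Proposition~\ref{p:clock}\,(i), there are $N_i\to\infty$
  such that
  \begin{equation}
    \label{eq:avg}
    \frac1{N_i}S(\omega_0,e_1\ldots e_{N_i})\to\Lambda\,,\qquad
    \frac1{N_i}\sum_{l=1}^{N_i}\ell_l\to0\,.
  \end{equation}
  Passing to a subsequence, we may assume that the empirical measures of
  $\omega_0e_1e_2\ldots$ at the times $N_i$ converge. Their limit is invariant,
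  and it is maximising by the first relation in \eqref{eq:avg}. So $W$ occurs in
  $e_1\ldots e_{N_i}$ at a positive proportion of the positions, uniformly for
  large $i$.

  Consider one such occurrence. If the letter of $\sigma$ following one of its
  sites $v_j$ is not $s_j$, then richness gives $\ell_l\geq2m$ at that position
  $l$. Each position belongs to at most $|W|$ occurrences. By the second
  relation in \eqref{eq:avg}, there is therefore an occurrence in which all
  these letters equal the $s_j$. Thus $\sigma$ contains every word of $k$ signs
  along an arithmetic progression of difference $q$. Reading $n$ letters from
  the start of each of these progressions gives at least $2^{\lfloor
  n/q\rfloor}$ different factors.
\end{proof}

We can now prove the main result.

\begin{theorem}
  \label{t:main}
  Let $g:\N\to[1,\infty)$ satisfy $\frac1n\log g(n)\to0$.
  \begin{enum}
    \item There are three positive $6\times6$ matrices such that every extremal
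      sequence $\sigma$ satisfies $p(\sigma,n)\geq g(n)$ for infinitely many
      $n$.
    \item There are nine positive $36\times36$ matrices and an integer $n_0$
      such that every extremal sequence $\sigma$ satisfies
      \[
        p(\sigma,n)\geq g(n)\quad\text{for all }n\geq n_0\,.
      \]
  \end{enum}
\end{theorem}

\begin{proof}
  For each $q\geq1$ choose an integer $L(q)\geq q$ such that $2^{\lfloor
  n/q\rfloor}\geq g(n)$ for all $n\geq L(q)$.

  (i) Apply Proposition~\ref{p:limit}, prescribing $k_i$ with $k_iq_i\geq
  L(q_i)$ at stage $i$. This gives a parameter $t$ and a Sturmian sequence of
  some slope $\alpha$. Choose $\mu$ by Proposition~\ref{p:clock}\,(ii). By
  Lemma~\ref{l:pos} the family $\M(t,\mu)$ is positive in a suitable basis. By
  \eqref{eq:count} its extremal sequences satisfy $p(\sigma,n)\geq g(n)$ at
  $n=L(q_i)$ for all $i$.

  (ii) We run two copies of the construction in Proposition~\ref{p:limit} and
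  let their stages alternate. Each copy will cover the lengths missed by the
  other. Denote the block lengths of the two copies by $q_i$ and $q'_i$, and
  list them as
  \[
    (r_0,r_1,r_2,r_3,\ldots):=(q_0,q_0',q_1,q_1',\ldots)\,.
  \]
  When the stage with block length $r_i$ is carried out, $r_{i+1}$ is already
  known. At this stage we prescribe a number $k$ with $kr_i\geq L(r_{i+1})$.

  As in (i) we obtain two families $\M$ and $\M'$, each of three positive
  $6\times6$ matrices. Consider the nine Kronecker products of their members,
  which are positive. By Lemma~\ref{l:kron}, both components of an extremal
  sequence $\sigma$ of this family are extremal. The complexity of $\sigma$ is
  at least that of each component. So \eqref{eq:count} shows that
  \[
    p(\sigma,n)\geq2^{\lfloor n/r_i\rfloor}\geq g(n)\quad\text{whenever }
    L(r_i)\leq n\leq L(r_{i+1})\,.
  \]
  Since $L(r_i)\to\infty$, these intervals cover all $n\geq n_0:=L(r_0)$.
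\end{proof}

Together with Lemma~\ref{l:pair} this yields an example with two matrices.

\begin{corollary}
  \label{c:pair}
  For every $g$ as in Theorem~\ref{t:main} there is a pair of nonnegative
  $324\times324$ matrices with irreducible sum such that every extremal sequence
  $\sigma$ satisfies $p(\sigma,n)\geq g(n)$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{t:main}\,(ii) to the subexponential function $\tilde
  g(l):=\max\{g(n)\midset n<9(l+1)\}$. Then use Lemma~\ref{l:pair} with $m=9$
  and $d=36$.
\end{proof}

\begin{remark}
  All these families satisfy the hypotheses of \cite{MW14}. They have monotone
  extremal norms, and the joint spectral radius is Lipschitz continuous on the
  nonnegative families near them. Nevertheless, if $g$ grows faster than every
  polynomial, no extremal sequence belongs to any class of polynomial
  complexity. This excludes fixed points of substitutions, codings of interval
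  exchanges, and codings of translations of a torus of any dimension by
  polyhedral partitions.
\end{remark}

\section{Conclusions}

We have shown that the simplest optimal switching law of a positive linear
inclusion of fixed size can have a complexity exceeding any prescribed
subexponential function. So the finiteness conjecture cannot be repaired by
replacing periodicity with a subexponential complexity bound, even one that
depends on the dimension and on the number of matrices.

The construction does not reach exponential complexity, as it controls only one
sign per period at each scale. We do not know whether there is a finite set of
real matrices all of whose extremal sequences have exponential complexity. The
parameters $t_1,t_2,\mu$ are obtained by limiting arguments and are not explicit.
In particular, the examples have no bearing on the conjecture of Maesumi
\cite{Mae08} that almost every finite set of matrices has a periodic extremal
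sequence.

\end{document}
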